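# A capacitary characterization of the initial traces of a semilinear parabolic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one condition on a pair of Radon measures that is, up to multiplicative constants, necessary and sufficient for the pair to be the initial trace of a nonnegative solution of $\partial_tu=D_1\Delta u+v^p$, $\partial_tv=D_2\Delta v+u^q$ on $\mathbb R^N\times(0,T)$. It covers all $0<p\le q$ with $pq>1$, all $D_1,D_2>0$ and all $T\in(0,\infty]$. Tested on balls, it yields the necessary conditions of Fujishima and Ishige. We show that those conditions are insufficient in five of their six cases, and we determine exactly which compact sets each component of the trace can charge.

## 1. Introduction and results

Let $N\ge1$, $D_1,D_2>0$, $0<p\le q$ and $pq>1$. All measures are nonnegative. Write $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $S(t)\mu=G(\cdot,t)*\mu$.

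A pair $(\mu,\nu)$ of Radon measures on $\mathbb R^N$ is *solvable on $(0,T)$* if there are measurable, almost everywhere finite functions $u,v\ge0$ such that
$$
\begin{aligned}
u(t)&=S(D_1t)\mu+\int_0^tS(D_1(t-\tau))\,v(\tau)^p\,d\tau,\\
v(t)&=S(D_2t)\nu+\int_0^tS(D_2(t-\tau))\,u(\tau)^q\,d\tau
\end{aligned}\tag{1.1}
$$
almost everywhere in $\mathbb R^N\times(0,T)$. The pair is *locally solvable* if this holds for some $T>0$.

By [FI1, Theorems 1.1 and 1.2], every nonnegative solution of the system has a unique initial trace $(\mu,\nu)$ and satisfies (1.1) with it. The solvable pairs are therefore exactly the initial traces.

Put
$$
\alpha=\frac{2(p+1)}{pq-1},\qquad \beta=\frac{2(q+1)}{pq-1}.
$$
Then $p\beta=\alpha+2$, $q\alpha=\beta+2$ and $\frac2{q-1}\le\alpha\le\beta$. Both inequalities are strict when $p<q$. The six cases of [FI1] are:

- (A): $\beta<N$;
- (B), (C): $\beta=N$, with $p<q$ and $p=q$ respectively;
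- (D), (E), (F): $\beta>N$, with $q>1+\frac2N$, $q=1+\frac2N$ and $q<1+\frac2N$ respectively.

### 1.1. Previous results

Fujishima and Ishige [FI1] proved that solvability on $(0,T)$ implies
$$
\mu(B(x,\rho))\le C\rho^{N-\alpha},\qquad \nu(B(x,\rho))\le C\rho^{N-\beta}\qquad(0<\rho\le\sqrt T).\tag{1.2}
$$
With $J(x,\rho)=\int_0^\rho\tau^{N+1-Nq}\mu(B(x,\tau))^q\,d\tau$, they also proved
$$
\begin{aligned}
J(x,\rho)+\nu(B(x,\rho))&\le C[\log(e+\sqrt T/\rho)]^{-1/(pq-1)}&&\text{in (B)},\\
(\mu+\nu)(B(x,\rho))&\le C[\log(e+\sqrt T/\rho)]^{-N/2}&&\text{in (C)},\\
J(x,\sqrt T)&\le CT^{(N-\beta)/2}&&\text{in (D), (E)}.
\end{aligned}\tag{1.3}
$$

In [FI2] they identified the optimal point singularities. They also settled case (F), where local solvability is equivalent to uniform local finiteness of $\mu$ and $\nu$. Fujishima, Ishige and Kawakami [FIK] gave sufficient conditions in uniformly local Morrey and weak Zygmund spaces. These are sharp on point singularities, but in cases (A)–(E) they require $\mu$ to be a function. To my knowledge, for $p<q$ no matching necessary and sufficient conditions on general data were known outside case (F).

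For the scalar equation $\partial_tu=\Delta u+u^p$ there is the duality criterion of Baras and Pierre [BP], and there are capacitary results of Nguyen [N] and of Diebou and Phuc [DP].

For the elliptic system $-\Delta u=v^p+\mu$, $-\Delta v=u^q+\nu$, Bidaut-Véron, Nguyen and Véron [BNV] found a necessary capacitary condition of the same shape as (1.4) below. They proved its sufficiency for finite measures under the restriction $p<N/(N-2)$. The parabolic counterpart of that restriction is $p<1+2/N$, and we do not need it.

### 1.2. Main theorem

For $s>0$, $m>1$, $m'=m/(m-1)$ and $0<T<\infty$, let
$$
g_{s,T}(x)=\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2-1}e^{-t/T}G(x,t)\,dt,
$$
$$
\operatorname{Cap}^T_{s,m'}(E)=\inf\{\|f\|_{m'}^{m'}:\ f\ge0,\ g_{s,T}*f\ge1\text{ on }E\}.
$$
Thus $\operatorname{Cap}_{s,m'}:=\operatorname{Cap}^1_{s,m'}$ is the Bessel capacity. The quantity
$$
\operatorname{Cap}^T_{s,m'}(E)=T^{(N-sm')/2}\operatorname{Cap}_{s,m'}(T^{-1/2}E)
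$$
is nonincreasing in $T$. Unless stated otherwise, we fix $m$, $s$ and a measure $\Omega_T$ as follows:
$$
\begin{array}{llll}
m=pq,& s=\dfrac{2(q+1)}{pq},&\displaystyle\Omega_T(E)=\nu(E)+\int_0^T\!\!\int_E[S(t)\mu]^q\,dx\,dt&\text{if }p<q,\\[3mm]
m=p,& s=\dfrac2p,&\Omega_T(E)=\mu(E)+\nu(E)&\text{if }p=q.
\end{array}
$$
In both cases $sm'=\beta$. Let $K_T=K_T(\mu,\nu)$ be the least $K$ such that
$$
\Omega_T(E)\le K\operatorname{Cap}^T_{s,m'}(E)\qquad\text{for all compact }E\subset\mathbb R^N.\tag{1.4}
$$
Here and below, a least constant is $\infty$ if no finite constant works. The quantity $K_T$ is nondecreasing in $T$, and we set $K_\infty=\sup_TK_T$.

There is also an elementary version of this condition. For a dyadic cube $Q=2^{-k}(j+[0,1)^N)$ of side $\ell_Q=2^{-k}$, put
$$
\omega(Q)=\begin{cases}\nu(Q)+\sum_{R\subseteq Q}\ell_R^{N+2-Nq}\mu(R)^q,&p<q,\\ \mu(Q)+\nu(Q),&p=q.\end{cases}
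$$
All sums over cubes run over dyadic cubes. Let $L_T$ be the least $L$ such that, whenever $\ell_Q^2\le T$, we have $\omega(Q)<\infty$ and
$$
\sum_{R\subseteq Q}\ell_R^{(\beta-N)(m-1)}\omega(R)^m\le L\,\omega(Q).\tag{1.5}
$$

**Theorem 1.** *There are positive constants $c_0,C_0,C$, depending only on $N,p,q,D_1,D_2$, such that the following hold for all Radon measures $\mu,\nu$ and all $T\in(0,\infty]$.*

1. *If $(\mu,\nu)$ is solvable on $(0,T)$, then $K_T\le C_0$.*
2. *If $K_T\le c_0$, then $(\mu,\nu)$ is solvable on $(0,T)$, with a solution satisfying $u\le Ct^{-\alpha/2}$ and $v\le Ct^{-\beta/2}$.*
3. *$C^{-1}L_T\le K_T^{m-1}\le CL_T$, and $K_{4T}\le CK_T$.*

The main novelty is the case $p<q$. For $p=q$ the condition is the scalar one, applied to $\mu+\nu$. The constants are not claimed to be sharp, so the theorem does not decide solvability when $c_0<K_T\le C_0$. The equivalences in Corollaries 2–4 have no such gap.

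### 1.3. Consequences

**Corollary 2.** *Some positive multiple of $(\mu,\nu)$ is locally solvable if and only if $K_1<\infty$. Some positive multiple is solvable on $(0,\infty)$ if and only if $K_\infty<\infty$. Every positive multiple is locally solvable if and only if $K_T\to0$ as $T\to0$. In particular, these three properties do not depend on $D_1,D_2$.*

*If the maximal existence time $T^*$ lies in $(0,\infty)$, then $C^{-1}\le K_{T^*}\le C$.*

**Corollary 3.** *In cases (D) and (E), $(\mu,\nu)$ is locally solvable if and only if*
$$
\sup_{z\in\mathbb R^N}\Big(\nu(B(z,1))+\int_0^1\!\!\int_{B(z,1)}[S(t)\mu]^q\,dx\,dt\Big)<\infty .
$$

**Corollary 4.** *Let $E$ be compact. There is a locally solvable pair with $\nu(E)>0$ if and only if $\operatorname{Cap}_{s,m'}(E)>0$. There is one with $\mu(E)>0$ if and only if $\operatorname{Cap}_{2/q,q'}(E)>0$.*

For example, in case (A) with $p<q$, the critical Hausdorff dimension for sets charged by $\mu$ is $N-\frac2{q-1}$ (see [AH, §5.1]). This is strictly larger than the value $N-\alpha$ suggested by (1.2).

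**Corollary 5.** *The bounds (1.2) and (1.3) follow from (1.4) applied to balls. In each of the cases (A)–(E) there are compactly supported pairs that satisfy (1.2) and (1.3) with $T=1$ and an arbitrarily small constant, but have no locally solvable positive multiple.*

The proof transfers the system to the tree of dyadic cubes. Dyadic models and testing conditions of type (1.5) come from [HW, KS, KV, PV]. The key additional step is Lemma 2.2, which collapses the two nonlinearities into one when $p<q$.

## 2. Dyadic estimates

Constants $c,C$, including those implicit in $\approx$, depend only on $N,p,q,D_1,D_2$ and the fixed parameters of the statement at hand.

Let $\mathcal D$ be the set of dyadic cubes of side at most $1$. For $f:\mathcal D\to[0,\infty]$ and $r>0$, define
$$
\Sigma f(Q)=\sum_{R\subseteq Q}f(R),\qquad
\mathcal P_rf=\Sigma(\ell^{N+2-Nr}f^r),\qquad
\mathcal Ef=\Sigma(\ell^{(\beta-N)(m-1)}f^m),
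$$
where $\ell$ denotes the function $R\mapsto\ell_R$. Note that
$$
(\beta-N)(m-1)=\begin{cases}N+2+2q-Npq,&p<q,\\ N+2-Np,&p=q.\end{cases}\tag{2.1}
$$

If $f$ is finite, let $[f]$ be the least $L$ with $\mathcal Ef\le Lf$ on $\mathcal D$. Otherwise put $[f]=\infty$. Thus $L_1=[\omega]$, and $[af]=a^{m-1}[f]$ for $a>0$. Keeping only the term $R=Q$ in $\mathcal Ef(Q)$ gives
$$
f(Q)\le[f]^{1/(m-1)}\ell_Q^{N-\beta}.\tag{2.2}
$$

Call $f$ *superadditive* if $\sum_if(Q_i)\le f(Q)$ for pairwise disjoint $Q_i\subseteq Q$. Measures, functions of the form $\Sigma f$, and sums of these are superadditive. In particular $\omega$ is superadditive.

The first lemma is a form of the known monotonicity of testing conditions on trees; see [ACLM].

**Lemma 2.1.** *If $f$ is superadditive and $f\le g$, then $[f]\le m'[g]$.*

*Proof.* Assume $[g]<\infty$ and fix $Q$. For $0<\lambda<1$ let $\mathcal F_\lambda=\{R\subseteq Q:f(R)>\lambda g(R)\}$. Its maximal cubes $Q_i$ are disjoint, so
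$$
\sum_{R\in\mathcal F_\lambda}\ell_R^{(\beta-N)(m-1)}g(R)^m\le\sum_i\mathcal Eg(Q_i)\le[g]\sum_ig(Q_i)\le\frac{[g]}\lambda f(Q).
$$
Multiply by $m\lambda^{m-1}$ and integrate over $(0,1)$. This gives $\mathcal Ef(Q)\le m'[g]f(Q)$. ∎

**Lemma 2.2.** *If $p<q$ and $f$ is finite and superadditive, then $\mathcal P_q\mathcal P_pf\le C\mathcal Ef$.*

*Proof.* Let $\mathcal D_k(R)$ be the set of the $2^{kN}$ dyadic subcubes of $R$ of side $2^{-k}\ell_R$.

*Case $p\le1$.* Concavity and superadditivity give $\sum_{I\in\mathcal D_k(R)}f(I)^p\le2^{kN(1-p)}f(R)^p$. Hence
$$
\mathcal P_pf(R)\le\ell_R^{N+2-Np}f(R)^p\sum_{k\ge0}4^{-k},
$$
and the claim follows from (2.1).

*Case $1<p<q$.* Put
$$
b_R=\ell_R^{\beta-N}f(R),\qquad a_R=\ell_R^{\alpha-N}\mathcal P_pf(R),\qquad M_{k,r}(R)=2^{-k(N-\beta)}\sum_{I\in\mathcal D_k(R)}b_I^r.
$$
Since $p\beta=\alpha+2$ and $q\alpha=\beta+2$, we have
$$
a_R=\sum_{k\ge0}2^{-k(\beta-\alpha)}M_{k,p}(R),
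$$
$$
\mathcal P_q\mathcal P_pf(Q)=\sum_{R\subseteq Q}\ell_R^{N-\beta}a_R^q,\qquad
\mathcal Ef(Q)=\sum_{R\subseteq Q}\ell_R^{N-\beta}b_R^m.
$$
Superadditivity gives $M_{k,1}(R)\le b_R$. Let $\theta=(p-1)/(m-1)$. Then
$$
p=(1-\theta)+\theta m,\qquad0<q\theta<1,\qquad q(1-\theta)=m(1-q\theta).
$$
By the inequalities of Hölder and Young,
$$
M_{k,p}(R)^q\le M_{k,1}(R)^{q(1-\theta)}M_{k,m}(R)^{q\theta}\le(b_R^m)^{1-q\theta}M_{k,m}(R)^{q\theta}\le b_R^m+M_{k,m}(R).
$$
Since $\beta>\alpha$, Jensen's inequality now yields
$$
a_R^q\le C\sum_{k\ge0}2^{-k(\beta-\alpha)}\big(b_R^m+M_{k,m}(R)\big).
$$
Multiply by $\ell_R^{N-\beta}$ and sum over $R\subseteq Q$. For each $k$,
$$
\sum_{R\subseteq Q}\ell_R^{N-\beta}M_{k,m}(R)=\sum_{R\subseteq Q}\ \sum_{I\in\mathcal D_k(R)}\ell_I^{N-\beta}b_I^m\le\mathcal Ef(Q).
$$
Summing the geometric series in $k$ finishes the proof. ∎

Diffusion couples different cubes of the same size. To handle this, write $|j|=\max_i|j_i|$ for $j\in\mathbb Z^N$, and set
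$$
H_\lambda f(Q)=\sum_{j\in\mathbb Z^N}e^{-\lambda|j|}f(Q+\ell_Qj),\qquad\lambda>0.
$$
Clearly $f\le H_\lambda f$, and $H_\lambda$ commutes with multiplication by powers of $\ell$.

**Lemma 2.3.** *Let $r,\lambda>0$, $a\in\mathbb R$ and $0<\kappa<r\lambda$. Then*
$$
\Sigma\big(\ell^a(H_\lambda f)^r\big)\le CH_\kappa\Sigma(\ell^af^r),\qquad H_{2\kappa}H_\kappa f\le CH_\kappa f.
$$
*In particular, $[H_1f]\le C[f]$.*

*Proof.* Choose $\kappa_1\in(\kappa,r\lambda)$. Since $\kappa_1/r<\lambda$,
$$
H_\lambda f(Q)\le C\sup_je^{-\kappa_1|j|/r}f(Q+\ell_Qj).
$$
Hence $\ell^a(H_\lambda f)^r\le CH_{\kappa_1}g$, where $g=\ell^af^r$.

Fix $j$. The map $R\mapsto R+\ell_Rj$ is injective, and it sends each $R\subseteq Q$ to a subcube of some $Q+\ell_Qi$ with $|i|\le|j|$. Therefore
$$
\Sigma H_{\kappa_1}g(Q)\le\sum_i\Big(\sum_{|j|\ge|i|}e^{-\kappa_1|j|}\Big)\Sigma g(Q+\ell_Qi)\le CH_\kappa\Sigma g(Q).
$$
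This proves the first inequality. The second follows from $\sum_je^{-2\kappa|j|-\kappa|i-j|}\le Ce^{-\kappa|i|}$.

If $[f]<\infty$, then $H_1f$ is finite by (2.2). The first inequality with $r=m$ and $\kappa=\lambda=1$ gives $\mathcal EH_1f\le CH_1\mathcal Ef\le C[f]H_1f$. ∎

The boxes $W_Q=Q\times[\ell_Q^2,4\ell_Q^2)$, $Q\in\mathcal D$, partition $\mathbb R^N\times(0,4)$. Let $f^\sharp$ be the function equal to $\ell_Q^{-N}f(Q)$ on $W_Q$.

**Lemma 2.4.** *Let $D,r,\lambda>0$ and $0<\kappa<r\lambda$. For every Radon measure $\sigma$ and every $f:\mathcal D\to[0,\infty]$, the following hold on $\mathbb R^N\times(0,4)$:*
$$
S(Dt)\sigma\le C(H_\lambda\sigma)^\sharp,\tag{2.3}
$$
$$
\int_0^tS(D(t-\tau))\big[(H_\lambda f)^\sharp(\tau)\big]^r\,d\tau\le C(H_\kappa\mathcal P_rf)^\sharp.\tag{2.4}
$$

*Proof.* Let $(x,t)\in W_Q$, and write $\ell=\ell_Q$ and $Q_j=Q+\ell j$. For $y\in Q_j$ we have $|x-y|\ge(|j|-1)\ell$. So, for each fixed $\Lambda>0$,
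$$
\begin{aligned}
G(x-y,D\theta)&\le C\ell^{-N}e^{-\Lambda|j|}&&(y\in Q_j,\ \ell^2/2\le\theta\le4\ell^2),\\
\int_{Q_j}G(x-y,D\theta)\,dy&\le Ce^{-\Lambda|j|}&&(0<\theta\le4\ell^2).
\end{aligned}
$$
The first bound gives (2.3).

Put $g=H_\lambda f$. By the definitions,
$$
\iint_{Q_j\times(0,4\ell^2)}(g^\sharp)^r=3\mathcal P_rg(Q_j),\qquad
\sup_{Q_j\times[\ell^2/4,4\ell^2)}(g^\sharp)^r\le(2/\ell)^{N+2}\mathcal P_rg(Q_j).
$$
Take $\Lambda=2\kappa$. Use the first kernel bound for $\tau<\ell^2/4$ and the second for $\ell^2/4\le\tau<t$. This bounds the left side of (2.4) by $C\ell^{-N}H_{2\kappa}\mathcal P_rg(Q)$. By Lemma 2.3,
$$
H_{2\kappa}\mathcal P_rH_\lambda f\le CH_{2\kappa}H_\kappa\mathcal P_rf\le CH_\kappa\mathcal P_rf.\qquad∎
$$

## 3. Necessity of the dyadic condition

We use two elementary lower bounds. They hold for $x,y\in Q$ and $D\in\{1,D_1,D_2\}$:
$$
G(x-y,D\theta)\ge c\ell_Q^{-N}\qquad(\ell_Q^2/8\le\theta\le\ell_Q^2),\tag{3.1}
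$$
$$
\int_QG(x-z,D\theta)\,dz\ge c\qquad(0<\theta\le\ell_Q^2).\tag{3.2}
$$

**Proposition 3.1.** *If $(\mu,\nu)$ is solvable on $(0,1)$, then $[\omega]\le C$.*

*Proof.* Replace $u,v$ by the right sides of (1.1). This changes them only on a null set, and (1.1) then holds everywhere, with values in $[0,\infty]$.

*Step 1. If $Q\in\mathcal D$ and $v\ge h\ell_Q^{-\beta}$ on $Q\times(\ell_Q^2/2,\ell_Q^2)$, then $h\le C$.*

The system is invariant under
$$
(u,v)\mapsto\big(\rho^\alpha u(\rho x,\rho^2t),\ \rho^\beta v(\rho x,\rho^2t)\big),\tag{3.3}
$$
so we may assume $\ell_Q=1$. Put $t_n=\frac34-2^{-n-2}$, $\delta_n=2^{-n-4}$ and $h_n=2^{n\beta/2}h$.

Suppose $v\ge h_n$ on $Q\times(t_n,1)$, which is true for $n=0$. By (3.2), $u\ge c\delta_nh_n^p$ on $Q\times(t_n+\delta_n,1)$. Apply (3.2) again and use $\beta(pq-1)=2(q+1)$. On $Q\times(t_{n+1},1)$ we get
$$
v\ge(c\delta_n)^{q+1}h_n^{pq}=(c/16)^{q+1}h^{pq-1}h_n.
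$$
If $(c/16)^{q+1}h^{pq-1}\ge2^{\beta/2}$, induction gives $v=\infty$ on $Q\times(\frac34,1)$. This is impossible, so $h\le C$.

*Step 2. The case $p<q$.* Put
$$
\Phi(Q)=\nu(Q)+\int_0^{\ell_Q^2/4}\!\!\int_Qu^q\,dx\,dt.
$$
By (3.1), for every $R\in\mathcal D$,
$$
v\ge c\ell_R^{-N}\Phi(R)\quad\text{on }R\times(\ell_R^2/2,\ell_R^2).\tag{3.4}
$$
Step 1 gives $\Phi(R)\le C\ell_R^{N-\beta}$. So $\Phi$ is finite, and the term $R=Q$ of $\mathcal E\Phi(Q)$ is at most $C\Phi(Q)$.

By (3.4) and (3.2), $u\ge c\ell_R^2(\ell_R^{-N}\Phi(R))^p$ on $Z_R=R\times(3\ell_R^2/4,\ell_R^2)$. By (2.1),
$$
\iint_{Z_R}u^q\ge c\,\ell_R^{(\beta-N)(m-1)}\Phi(R)^m.
$$
The sets $Z_R$ with $R\subsetneq Q$ are disjoint and lie in $Q\times(0,\ell_Q^2/4)$. Summing over them, we obtain $[\Phi]\le C$.

Next, $u\ge S(D_1t)\mu\ge c\ell_R^{-N}\mu(R)$ on $R\times(\ell_R^2/8,\ell_R^2/4)$. For $R\subseteq Q$ these sets are also disjoint subsets of $Q\times(0,\ell_Q^2/4)$. Hence $\omega\le C\Phi$, and Lemma 2.1 gives $[\omega]\le C$.

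*Step 3. The case $p=q$.* Put
$$
\Phi(Q)=\mu(Q)+\nu(Q)+\int_0^{\ell_Q^2/4}\!\!\int_Q(u^p+v^p)\,dx\,dt.
$$
By symmetry, Step 1 and the argument for (3.4) apply to both components. They give $\Phi(R)\le C\ell_R^{N-\beta}$, and $u+v\ge c\ell_R^{-N}\Phi(R)$ on $Z_R$. Thus
$$
\iint_{Z_R}(u^p+v^p)\ge c\,\ell_R^{N+2-Np}\Phi(R)^p.
$$
Summing as in Step 2 gives $[\Phi]\le C$. Since $\omega\le\Phi$, Lemma 2.1 gives $[\omega]\le C$. ∎

## 4. Sufficiency of the dyadic condition

**Proposition 4.1.** *There is $c>0$ such that, if $[\omega]\le c$, then $(\mu,\nu)$ is solvable on $(0,4)$, with $u\le Ct^{-\alpha/2}$ and $v\le Ct^{-\beta/2}$.*

*Proof. Step 1. A discrete supersolution.* Let $\eta\in(0,1)$; it will be fixed in Step 2. We claim that if $[\omega]$ is small enough in terms of $\eta$, there are functions $U,V$ on $\mathcal D$ with
$$
\mu\le U,\qquad\nu\le V,\qquad\mathcal P_pV\le\eta U,\qquad\mathcal P_qU\le\eta V.\tag{4.1}
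$$

If $p=q$, take $U=V=\omega$. Since $\mathcal P_p=\mathcal E$, it suffices that $[\omega]\le\eta$.

If $p<q$, then $\omega=\nu+\mathcal P_q\mu$. Take
$$
V=2^q\eta^{-1}\omega,\qquad U=\mu+\eta^{-1}\mathcal P_pV.
$$
The first three inequalities in (4.1) are immediate. For the fourth, Lemma 2.2 gives
$$
\mathcal P_qU\le2^{q-1}\big(\mathcal P_q\mu+\eta^{-q}\mathcal P_q\mathcal P_pV\big)\le2^{q-1}\big(1+C_\eta[\omega]\big)\omega\le\eta V,
$$
provided $C_\eta[\omega]\le1$.

In both cases (2.2) gives $V\le C_\eta\ell^{N-\beta}$. Since $\ell^{N+2-Nq}U^q\le\mathcal P_qU\le V$, we also have $U\le C_\eta\ell^{N-\alpha}$.

*Step 2. A supersolution of (1.1).* Since $pq>1$, we can fix $\lambda$ with $1/q<\lambda<p$. By (2.3), there is $C_1$ such that
$$
S(D_1t)\mu\le C_1(H_\lambda\mu)^\sharp,\qquad S(D_2t)\nu\le C_1(H_1\nu)^\sharp.
$$
Define
$$
\bar u=2C_1(H_\lambda U)^\sharp,\qquad\bar v=2C_1(H_1V)^\sharp.
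$$
Because $\lambda<p$ and $1<q\lambda$, estimate (2.4) applies to both nonlinear terms. Together with (4.1) it gives
$$
\int_0^tS(D_1(t-\tau))\bar v(\tau)^p\,d\tau\le C(H_\lambda\mathcal P_pV)^\sharp\le C_2\eta\,\bar u,
$$
$$
\int_0^tS(D_2(t-\tau))\bar u(\tau)^q\,d\tau\le C(H_1\mathcal P_qU)^\sharp\le C_2\eta\,\bar v.
$$
Here $C_2\ge1$ is independent of $\eta$. Fix $\eta=1/(2C_2)$. Then the right sides of (1.1), evaluated at $(\bar u,\bar v)$, are at most $\bar u$ and $\bar v$ respectively.

The Picard iterates of (1.1) starting from $(0,0)$ therefore increase and stay below $(\bar u,\bar v)$. By monotone convergence their limit solves (1.1). Step 1 gives $\bar u\le Ct^{-\alpha/2}$ and $\bar v\le Ct^{-\beta/2}$. ∎

## 5. From the dyadic condition to capacity

We use three classical facts. They hold for arbitrary $s>0$, $m>1$ and Radon measures $\sigma$. Write $g_s=g_{s,1}$.

**(F1)** Wolff's inequality ([HW], [AH, §4.5]):
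$$
\|g_s*\sigma\|_m^m\approx\sum_{R\in\mathcal D}\ell_R^{(sm'-N)(m-1)}\sigma(R)^m.
$$
This is usually stated for $sm'\le N$. If $sm'>N$, both sides are comparable to $\sum_{\ell_Q=1}\sigma(Q)^m$. For the right side, sum a geometric series. For the left side, use that $g_s$ is positive, radially decreasing, exponentially decaying and in $L^m$.

**(F2)** For compact $E$ ([AH, Theorem 2.5.1]),
$$
\operatorname{Cap}_{s,m'}(E)^{1/m'}=\sup\{\sigma(E):\operatorname{supp}\sigma\subseteq E,\ \|g_s*\sigma\|_m\le1\}.
$$

**(F3)** If $\sigma(E)\le K\operatorname{Cap}_{s,m'}(E)$ for all compact $E$, then
$$
\|g_s*(\sigma|_E)\|_m^m\le CK^{m-1}\sigma(E)
$$
for all compact $E$, and hence for all Borel $E$ ([AH, Theorem 7.2.1]).

We return to the exponents of §1.2.

**Lemma 5.1.** *For a Borel measure $\sigma$, let $K(\sigma)$ be the least $K$ with $\sigma\le K\operatorname{Cap}_{s,m'}$ on compact sets. Then $K(\sigma)^{m-1}\approx[\sigma]$.*

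*Proof.* If $\sigma$ is not locally finite, both sides are infinite. Otherwise, (F1) and (F3) applied to $\sigma|_Q$ give $[\sigma]\le CK(\sigma)^{m-1}$.

Conversely, let $E$ be compact. Lemma 2.1 gives $[\sigma|_E]\le m'[\sigma]$. Summing over unit cubes and using (F1), we get $\|g_s*(\sigma|_E)\|_m^m\le C[\sigma]\sigma(E)$. By (F2),
$$
\sigma(E)\le\operatorname{Cap}_{s,m'}(E)^{1/m'}\big(C[\sigma]\sigma(E)\big)^{1/m}.
$$
Hence $K(\sigma)\le C[\sigma]^{1/(m-1)}$. ∎

**Lemma 5.2.** *We have $\omega\le C\Omega_1$ on $\mathcal D$, and $[\Omega_1]\approx[\omega]$.*

*Proof.* Only the case $p<q$ needs proof. By (3.1), $S(t)\mu\ge c\ell_R^{-N}\mu(R)$ on the disjoint sets $Z_R$. So $\omega\le C\Omega_1$, and Lemma 2.1 gives $[\omega]\le C[\Omega_1]$.

Conversely, assume $[\omega]<\infty$ and put
$$
h=\ell^{N+2-Nq}(H_1\mu)^q,\qquad f=\nu+\Sigma h,\qquad \Theta=\nu+\sum_{R\in\mathcal D}h(R)\,\ell_R^{-N}\mathbf 1_R\,dx.
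$$
Since $q>1$, Lemma 2.3 gives $f\le CH_1\omega$. Lemmas 2.1 and 2.3 then give $[f]\le C[\omega]$. By (2.3), $\Omega_1\le C\Theta$. By Lemma 2.1, it remains to prove $[\Theta]\le C[f]$.

Write $\bar f(R)=\ell_R^{-N}f(R)$, and define $\bar h$ and $\bar\Theta$ in the same way. With all cubes taken in $\mathcal D$,
$$
\bar\Theta(I)=\bar f(I)+\sum_{R\supsetneq I}\bar h(R).
$$
In particular $f\le\Theta$. Using $h\le f$ and (2.2), we obtain for $I\subseteq Q$
$$
\bar\Theta(I)\le\bar\Theta(Q)+\sum_{I\subseteq R\subseteq Q}\bar f(R),\qquad
\bar\Theta(Q)\le\sum_{R\supseteq Q}\bar f(R)\le C[f]^{1/(m-1)}\ell_Q^{-\beta}.
$$
Let $\gamma=\beta(m-1)>0$. By Hölder's inequality,
$$
\bar\Theta(I)^m\le C\bar\Theta(Q)^m+C\sum_{I\subseteq R\subseteq Q}(\ell_R/\ell_I)^{\gamma/2}\bar f(R)^m.
$$
Also $\sum_{I\subseteq R}\ell_I^{N+\varepsilon}\le C_\varepsilon\ell_R^{N+\varepsilon}$ for every $\varepsilon>0$. Therefore
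$$
\mathcal E\Theta(Q)=\sum_{I\subseteq Q}\ell_I^{N+\gamma}\bar\Theta(I)^m
\le C\ell_Q^{N+\gamma}\bar\Theta(Q)^m+C\mathcal Ef(Q)\le C[f]\,\Theta(Q).\qquad∎
$$

**Proof of Theorem 1.** Lemmas 5.1 and 5.2 give $K_1^{m-1}\approx[\omega]=L_1$. Propositions 3.1 and 4.1 now prove parts 1 and 2 for $T=1$.

For finite $T$, apply (3.3) with $\rho=\sqrt T$. The new data are
$$
\tilde\mu(E)=\rho^{\alpha-N}\mu(\rho E),\qquad\tilde\nu(E)=\rho^{\beta-N}\nu(\rho E).
$$
They satisfy $\tilde\Omega_1(E)=\rho^{\beta-N}\Omega_T(\rho E)$, so $K_1(\tilde\mu,\tilde\nu)=K_T(\mu,\nu)$. This proves parts 1 and 2 for finite $T$. The case $T=\infty$ follows because neither the constants nor the Picard iterates depend on $T$.

For part 3, we first show that $L_{4T}\le CL_T$. If $Q_i$ are the children of $Q$, then $\mu(Q)^q\le C\sum_i\mu(Q_i)^q$. Hence
$$
\sum_i\omega(Q_i)\le\omega(Q)\le C\sum_i\omega(Q_i).
$$
So the left side of (1.5) for $Q$ is at most $C$ times the sum of the left sides for the $Q_i$. When $\ell_Q^2\le4T$, this is at most $CL_T\,\omega(Q)$, as required.

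For $T=4^k$ with $k\in\mathbb Z$, the scaling preserves the dyadic grid and condition (1.5), so $K_T^{m-1}\approx L_T$. For $4^k\le T<4^{k+1}$,
$$
L_T=L_{4^k}\approx K_{4^k}^{m-1}\le K_T^{m-1}\le K_{4^{k+1}}^{m-1}\approx L_{4^{k+1}}\le CL_T.
$$
This gives both assertions of part 3 for finite $T$. Taking suprema gives the case $T=\infty$. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 2.** For $a>0$,
$$
\min(a,a^q)K_T(\mu,\nu)\le K_T(a\mu,a\nu)\le\max(a,a^q)K_T(\mu,\nu).
$$
By part 3 of Theorem 1, $K_T$ is finite for one finite $T$ if and only if it is finite for all. The three equivalences now follow from parts 1 and 2 and the monotonicity of $K_T$.

If $0<T^*<\infty$, then $K_{T^*/4}\le C_0$ and $K_{4T^*}>c_0$. Part 3 gives $K_{T^*}\approx1$. ∎

The next two proofs use the following observation.

> $(*)$ If $\omega\le M\ell^{N-\beta+\varepsilon}$ on $\mathcal D$ for some $M,\varepsilon>0$, then $(\mu,\nu)$ is locally solvable.

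Indeed, superadditivity gives
$$
\mathcal E\omega(Q)\le M^{m-1}\sum_{R\subseteq Q}\ell_R^{\varepsilon(m-1)}\omega(R)\le C_\varepsilon M^{m-1}\ell_Q^{\varepsilon(m-1)}\omega(Q).
$$
So $L_T\to0$ as $T\to0$, and Theorem 1 applies.

**Proof of Corollary 3.** In cases (D) and (E) we have $p<q$, and the stated condition reads $\sup_z\Omega_1(B(z,1))<\infty$. Local solvability gives $K_1<\infty$, which implies this condition. Conversely, the condition and Lemma 5.2 show that $\omega$ is bounded on $\mathcal D$. Apply $(*)$ with $\varepsilon=\beta-N$. ∎

**Proof of Corollary 4.** *Necessity.* Let $(\mu,\nu)$ be locally solvable, so that $K_1$ and $L_1$ are finite. By (1.4), $\nu$ vanishes on compact sets of zero $\operatorname{Cap}_{s,m'}$. If $p=q$, the same holds for $\mu$, and $(s,m)=(2/q,q)$.

If $p<q$, then $\mathcal P_q\mu\le\omega<\infty$ on $\mathcal D$. By (F1) with exponents $(2/q,q)$, we have $g_{2/q}*(\mu|_E)\in L^q$. By (F2), $\mu(E)>0$ forces $\operatorname{Cap}_{2/q,q'}(E)>0$.

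*Sufficiency.* Suppose $\operatorname{Cap}_{s,m'}(E)>0$. By (F1) and (F2), there is a nonzero measure $\sigma_0$ on $E$ with $\int w\,d\sigma_0<\infty$, where
$$
w(x)=\sum_{R\in\mathcal D,\ R\ni x}\ell_R^{(sm'-N)(m-1)}\sigma_0(R)^{m-1}.
$$
For large $M$, the restriction $\sigma$ of $\sigma_0$ to $\{w\le M\}$ is nonzero. It satisfies
$$
\mathcal E\sigma(Q)\le\int_Qw\,d\sigma\le M\sigma(Q).
$$
So $(0,a\sigma)$ is locally solvable for small $a>0$. When $p=q$, so is $(a\sigma,0)$.

Finally, let $p<q$ and $\operatorname{Cap}_{2/q,q'}(E)>0$. The same construction with exponents $(2/q,q)$ gives a nonzero $\sigma$ on $E$ with $\mathcal P_q\sigma\le M\sigma$. The term $R=Q$ gives $\sigma\le M^{1/(q-1)}\ell^{N-2/(q-1)}$. For the pair $(\sigma,0)$ we therefore have
$$
\omega=\mathcal P_q\sigma\le M^{q'}\ell^{N-2/(q-1)}.
$$
Since $2/(q-1)<\beta$, observation $(*)$ applies. ∎

**Proof of Corollary 5.** *Balls.* For $\rho\le\sqrt T$,
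$$
\operatorname{Cap}^T_{s,m'}(\overline{B(x,\rho)})\le\operatorname{Cap}^{\rho^2}_{s,m'}(\overline{B(x,\rho)})=C\rho^{N-\beta}.
$$
When $\beta=N$, the left side is also at most $C[\log(e+\sqrt T/\rho)]^{-1/(m-1)}$ by [AH, §5.1]. This gives (1.2) and (1.3) when $p=q$.

When $p<q$, use in addition the bounds
$$
S(t)\mu\ge ct^{-N/2}\mu(B(x,\sqrt t))\ \text{ on }B(x,\sqrt t),
$$
$$
S(t)\mu\ge c\rho^{-N}\mu(B(x,\rho))\ \text{ on }B(x,\rho)\times(\rho^2/2,\rho^2).
$$
They give
$$
\nu(B(x,\rho))+J(x,\rho)+\rho^{N+2-Nq}\mu(B(x,\rho))^q\le C\,\Omega_T(B(x,\rho)).
$$
Since $q\alpha=\beta+2$, the bounds (1.2) and (1.3) follow.

*Counterexamples.* Given $0<b\le N$ and $r>1$, put
$$
n_k=\begin{cases}\lfloor(N-b)k\rfloor,&b<N,\\[1mm] \big\lfloor\min\{k,\ (r-1)^{-1}\log_2(k+1)\}\big\rfloor,&b=N.\end{cases}
$$
Then $n_0=0$ and $d_k:=n_k-n_{k-1}\in\{0,\dots,N\}$. Let $\sigma$ be the law of $\sum_{k\ge1}2^{-k}\xi_k$, where the $\xi_k$ are independent and uniform on $\{0,1\}^{d_k}\times\{0\}^{N-d_k}$.

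Almost surely each coordinate has infinitely many zero digits. Hence $\sigma$ gives mass $2^{-n_k}$ to exactly $2^{n_k}$ dyadic cubes of side $2^{-k}$, all contained in $Q_0=[0,1)^N$. For $\rho\le1$ it follows that
$$
\sigma(B(x,\rho))\le\begin{cases}C\rho^{N-b},&b<N,\\ C[\log(e+1/\rho)]^{-1/(r-1)},&b=N.\end{cases}\tag{6.1}
$$
On the other hand,
$$
\sum_{R\subseteq Q_0}\ell_R^{(b-N)(r-1)}\sigma(R)^r=\sum_{k\ge0}2^{(r-1)((N-b)k-n_k)}\ge\sum_{k\ge0}\frac1{k+1}=\infty.\tag{6.2}
$$

In cases (A)–(C), take $(b,r)=(\beta,m)$ and the pair $(0,a\sigma)$. By (6.1), it satisfies (1.2) and (1.3) with $T=1$ and a constant tending to zero with $a$. By (6.2), $L_1=\infty$ for every $a>0$.

In cases (D) and (E), take $(b,r)=(2/(q-1),q)$ and the pair $(a\sigma,0)$. Since $b\le\alpha$, (1.2) holds with constant $Ca$. By (6.1),
$$
J(x,1)\le Ca^q\int_0^1\rho^{N-b-1}\,d\rho\quad\text{in (D)},\qquad
J(x,1)\le Ca^q\int_0^1[\log(e+1/\rho)]^{-q'}\,\frac{d\rho}\rho\quad\text{in (E)}.
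$$
Both integrals converge, so (1.3) holds with constant $Ca^q$. By (6.2), $\omega(Q_0)=\infty$, and again $L_1=\infty$.

In all five cases $K_1=\infty$. By Corollary 2, no positive multiple of the pair is locally solvable. ∎

## References

[AH] D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[ACLM] N. Arcozzi, N. Chalmoukis, M. Levi and P. Mozolyako, Two-weight dyadic Hardy inequalities, *Rend. Lincei Mat. Appl.* 34 (2023), 657–714.

[BP] P. Baras and M. Pierre, Critère d'existence de solutions positives pour des équations semi-linéaires non monotones, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 2 (1985), 185–212.

[BNV] M.-F. Bidaut-Véron, Q.-H. Nguyen and L. Véron, Quasilinear and Hessian Lane–Emden type systems with measure data, arXiv:1705.08136.

[DP] G. Y. Diebou and N. C. Phuc, Optimal global well-posedness for semilinear heat equations, arXiv:2610.27365.

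[FI1] Y. Fujishima and K. Ishige, Initial traces and solvability of Cauchy problem to a semilinear parabolic system, *J. Math. Soc. Japan* 73 (2021); arXiv:1910.06546.

[FI2] Y. Fujishima and K. Ishige, Optimal singularities of initial functions for solvability of a semilinear parabolic system, *J. Math. Soc. Japan* 74 (2022), 591–627.

[FIK] Y. Fujishima, K. Ishige and T. Kawakami, Existence of solutions for a semilinear parabolic system with singular initial data, arXiv:2407.02847.

[HW] L. I. Hedberg and T. H. Wolff, Thin sets in nonlinear potential theory, *Ann. Inst. Fourier* 33 (1983), 161–187.

[KV] N. J. Kalton and I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, *Trans. Amer. Math. Soc.* 351 (1999), 3441–3497.

[KS] R. Kerman and E. Sawyer, The trace inequality and eigenvalue estimates for Schrödinger operators, *Ann. Inst. Fourier* 36 (1986), 207–228.

[N] Q.-H. Nguyen, Potential estimates and quasilinear parabolic equations with measure data, *Mem. Amer. Math. Soc.* 291 (2023).

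[PV] N. C. Phuc and I. E. Verbitsky, Quasilinear and Hessian equations of Lane–Emden type, *Ann. of Math.* 168 (2008), 859–914.
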